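\documentclass[11pt,a4paper]{amsart}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ind}{\mathrm{ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{On cuspidal Gelfand pairs through averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a non-Archimedean local field $F$, let $H$ be a closed subgroup and let $\chi$ be a character of $H$. Hendel attached to these data a Hecke algebra $\cH_\chi$. For $F$-spherical pairs with finite multiplicities, he proved that its cuspidal part is commutative exactly when $(G,H)$ is a cuspidal $\chi$-Gelfand pair.

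We give a short proof of this theorem. The intertwining operators it requires are first constructed for a lattice in the center of $G$, and are then averaged as in Maschke's theorem. The proof works for every closed subgroup $H$, and uses neither sphericity nor finiteness of multiplicities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A representation $V$ of a finite group $G$ is multiplicity free precisely when $\End_G(V)$ is commutative. For $V=\CC[H\backslash G]$ this is the familiar description of Gelfand pairs by their Hecke algebras.

When $G$ is a $p$-adic group, the space of compactly supported smooth functions on $H\backslash G$ is usually not semisimple, and even its cuspidal part need not be. However, the argument for finite groups uses only two consequences of semisimplicity:
\begin{enumerate}
\item \emph{Lifting}: if $V$ surjects onto $\rho\oplus\rho$ with $\rho$ irreducible, then every endomorphism of $\rho\oplus\rho$ comes from an endomorphism of $V$.
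\item \emph{Separation}: every non-zero vector of $V$ survives in some irreducible quotient.
\end{enumerate}
We show that both hold for the cuspidal part, and that both can be proved by averaging.

\subsection{Summary of the main results}
Let $G=\mathbf G(F)$, where $\mathbf G$ is a connected reductive group over a non-Archimedean local field $F$. Let $H\le G$ be a closed subgroup and let $\chi$ be a smooth character of $H$. Following Hendel \cite{Hen18}, put
\[
M:=\ind_H^G\chi^{-1}\delta,\qquad
\cH_\chi:=\End_G(M),\qquad
d_{H,\chi\delta}(\rho):=\dim_\CC\Hom_H(\rho|_H,\chi\delta).
\]
Here $\delta$ is the usual normalizing character, which is trivial for unimodular $H$ (see Section \ref{sec:conv}). Write $M_\rho$ for the component of $M$ in the block $\cB_\rho$ of an irreducible cuspidal representation $\rho$, and $M_\cusp$ for the sum of these components. The algebras $(\cH_\chi)_\rho:=\End_G(M_\rho)$ and $\End_G(M_\cusp)$ are direct factors of $\cH_\chi$, and the latter is called its \emph{cuspidal part}.

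\begin{thmx}[A special case of Theorem \ref{thm:general}]\label{thm:A}
Let $G$, $H$ and $\chi$ be as above.
\begin{enumerate}
\item One has $d_{H,\chi\delta}(\rho)\le1$ for all irreducible cuspidal representations $\rho$ of $G$ if and only if the cuspidal part of $\cH_\chi$ is commutative.
\item Let $\rho$ be irreducible and cuspidal, with smooth dual $\tilde\rho$. One has $d_{H,\chi\delta}(\rho')\le1$ for all irreducible $\rho'\in\cB_\rho$ if and only if $(\cH_\chi)_{\tilde\rho}$ is commutative.
\end{enumerate}
\end{thmx}

Part (1) is the main theorem of \cite{Hen18} (Theorem C there), and part (2) is its refinement \cite[Theorem 5.5]{Hen18}; on the placement of the dual see Remark \ref{rem:dual}. In that paper $F$ has characteristic zero, $H$ is algebraic, the pair $(G,H)$ is $F$-spherical, and the multiplicities are assumed to be finite. We need none of these assumptions.

Our proof has two steps. By looking at how the center permutes double cosets, we find a central lattice $A\times B$ such that $A$ acts diagonalizably on $M$ and $M$ is free over $\CC[B]$. Lifting and separation for this lattice are then linear algebra. One integral, which is a finite sum by cuspidality, carries them over to $G$.

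\subsection{Structure of the paper}
Section \ref{sec:prelim} lists the textbook facts that we use; nothing else is quoted in the proofs. Section \ref{sec:center} constructs the lattice and the averaging operator. Section \ref{sec:main} contains the proof of Theorem \ref{thm:A}.

\subsection{Related work}
The only earlier proof known to us is that of \cite[Section 5]{Hen18}. It realizes a cuspidal block as the category of modules over the endomorphism algebra of a projective generator. It turns this algebra into a matrix algebra by an \'etale base change, and follows commutativity through faithfully flat descent and Morita equivalence. It then applies the finite generation theorem of \cite{AAG12} and \cite[Appendix B]{AGS15}, and two theorems of Aizenbud and Sayag \cite[Theorems 4.3 and 6.1]{AS20}. These express the multiplicities through a coherent sheaf and show that this sheaf is locally free on a smooth subvariety. Lemmas \ref{lem:lattice} and \ref{lem:average} below replace all of these steps.

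Several ideas in our argument come from elsewhere. Splitting a central lattice into a part which acts freely and a part which acts by scalars is the idea behind the proof of \cite[Theorem 6.1]{AS20}; we choose the splitting differently (Remark \ref{rem:AS}). Averaging relative to a subgroup goes back to Gasch\"utz and Higman \cite{Hig54}. Lemma \ref{lem:average} is a form of the known relative projectivity and injectivity of cuspidal representations; see Casselman \cite[Theorem 5.4.1]{Cas} for a fixed central character and Meyer \cite{Mey15} in general. R.~Zhang \cite[Theorem 3.1]{Zha21} deduces multiplicity one from commutativity for finitely generated self-projective modules, also by lifting endomorphisms. The deduction of commutativity from separation is the one in \cite[Section 6]{Hen18}, where separation is obtained for unitary $\chi$ from the Plancherel decomposition. Our contribution is the direct proof of lifting and separation for $M_\cusp$, for arbitrary $H$ and $\chi$.

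\subsection{Conventions and notations}\label{sec:conv}
Representations of $G$ are smooth and complex, and $\Irr(G)$ is the set of irreducible ones. The center of $G$ is denoted by $Z$. The letters $K,K',K_0$ stand for compact open subgroups of $G$, and $e_K$ is the projection onto the $K$-fixed vectors given by averaging over $K$. For a subgroup $L\le G$, an \emph{$L$-map} is a linear map commuting with $L$.

Induction is not normalized. Thus $\ind_H^G\psi$ consists of the functions $f:G\to\CC$ with $f(hg)=\psi(h)f(g)$ which are right invariant under some $K$ and have compact support modulo $H$, and $G$ acts by right translations. We denote by $\delta$ the positive character of $H$ for which $\ind_H^G\delta^2$ carries a non-zero $G$-invariant functional.

\section{Preliminaries}\label{sec:prelim}

\subsection{General representation theoretic facts}
By a \emph{central lattice} we mean a discrete subgroup $\Lambda\le Z$, isomorphic to $\ZZ^l$ for some $l\ge0$, with $Z/\Lambda$ compact. One is obtained by evaluating the cocharacters of the maximal split central torus of $\mathbf G$ at a uniformizer. A subgroup of finite index in a central lattice is again a central lattice.

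The next lemma collects Schur's lemma, a consequence of admissibility, and Frobenius reciprocity (see \cite[Section 2]{BZ76} and \cite[Chapters III and VI]{Ren10}).

\begin{lem}\label{lem:standard}
Let $\rho\in\Irr(G)$.
\begin{enumerate}
\item $\End_G(\rho)=\CC$. In particular, $Z$ acts on $\rho$ by a character.
\item $\tilde\rho$ is irreducible, and its smooth dual is $\rho$.
\item $\Hom_G(M,\tilde\rho)\simeq\Hom_H(\rho|_H,\chi\delta)$.
\end{enumerate}
\end{lem}

\subsection{Cuspidal blocks}
Among the standard equivalent definitions of cuspidality we use the following one.

\begin{defn}
A representation $V$ of $G$ is \emph{cuspidal} if for every $v\in V$ and every $K$ the function $g\mapsto e_Kg^{-1}v$ has compact support modulo $Z$.
\end{defn}

This property passes to subrepresentations, quotients and direct sums. A character of $G$ is \emph{unramified} if it is trivial on the subgroup $G_0$ generated by all compact subgroups. For cuspidal $\rho\in\Irr(G)$, the block $\cB_\rho$ consists of the representations all of whose irreducible subquotients are unramified twists of $\rho$.

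\begin{thm}[{Harish-Chandra, Bernstein; see \cite[Chapter II]{BR} or \cite[Chapters IV and VI]{Ren10}}]\label{thm:blocks}~
\begin{enumerate}
\item If $\rho\in\Irr(G)$ is cuspidal, then so is $\tilde\rho$, and some unramified twist of $\rho$ has a $G$-invariant inner product.
\item Every representation $V$ of $G$ decomposes as $V=V'\oplus\bigoplus_\rho V_\rho$, with one summand $V_\rho\in\cB_\rho$ for each cuspidal block. Each $V_\rho$ is cuspidal, and $V'$ has no irreducible cuspidal subquotient.
\end{enumerate}
\end{thm}

Distinct summands in (2) have no irreducible subquotient in common, so there are no non-zero $G$-maps between them. Hence $\End_G(M_\cusp)=\prod_\rho(\cH_\chi)_\rho$ is a direct factor of $\cH_\chi$, as stated in the introduction.

\section{Reduction to a central lattice}\label{sec:center}

We first describe $M$ as a module over a suitable central lattice. Cuspidality plays no role in this step.

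\begin{lem}\label{lem:lattice}
There is a central lattice $L=A\times B$ such that
\begin{enumerate}
\item $M$ is a free $\CC[B]$-module;
\item $M$ is the direct sum of its $A$-eigenspaces.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda$ be any central lattice. It acts by translations on each of the sets $H\backslash G/K$. The stabilizer of $HK$ is $\Lambda_K:=\Lambda\cap HK$, and the stabilizer of $HxK$ is $\Lambda_{xKx^{-1}}$. If $K'\le K$, then $\Lambda_K$ permutes the finite set $H\backslash HK/K'$, and $\Lambda_{K'}$ is the stabilizer of one of its points. So $\Lambda_{K'}$ has finite index in $\Lambda_K$. Comparing two compact open subgroups with their intersection, we see that all the groups $\Lambda_K$ are commensurable.

Fix $K_0$ and set $A:=\Lambda_{K_0}$. Choose $B\le\Lambda$ such that $A\cap B=\{1\}$ and $L:=AB$ has finite index in $\Lambda$. We have shown that
\begin{equation}\tag{$*$}
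\text{the stabilizer of every double coset $HxK$ is commensurable with $A$.}
\end{equation}

(1) By $(*)$, each stabilizer meets $B$ in a finite group, which is trivial because $B$ is torsion free. Thus $B$ acts freely on $H\backslash G/K_0$. Pick one double coset in each $B$-orbit and let $D\subset G$ be their union, so that $G=\bigsqcup_{b\in B}Db$. Let $M_D\subset M$ be the subspace of functions supported in $D$. The sets $Db$ are open, left $H$-invariant and right $K_0$-invariant. Hence each $f\in M$ is a finite sum of its restrictions to them, and these restrictions lie in $M$. This gives $M=\bigoplus_{b\in B}bM_D\simeq\CC[B]\otimes_\CC M_D$.

(2) The right $K$-invariant functions in $M$ supported on a given $HxK$ form a space of dimension at most one. As $x$ and $K$ vary, these spaces span $M$. Let $f\ne0$ lie in one of them, and let $a\in A$. By $(*)$, some power $a^n$ with $n\ge1$ stabilizes $HxK$, so $a^nf=cf$ with $c\in\CC^\times$. Since $t^n-c$ has simple roots, $f$ is a sum of eigenvectors of $a$. Thus every $a\in A$ is diagonalizable on $M$, and (2) follows because $A$ is abelian and finitely generated.
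\end{proof}

Next we turn $L$-maps between cuspidal representations into $G$-maps.

\begin{lem}\label{lem:average}
Let $L$ be a central lattice and let $\rho\in\Irr(G)$ be cuspidal. To every $L$-map $T:U\to W$ between cuspidal representations one can attach a $G$-map $T^\natural:U\to W$, in such a way that
\begin{enumerate}
\item $(qTj)^\natural=qT^\natural j$ for all $G$-maps $j:U'\to U$ and $q:W\to W'$ of cuspidal representations;
\item $p^\natural=p$ for every $G$-map $p:U\to\rho^{\oplus n}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $K$ with $\rho^K\ne0$ and a Haar measure on $G/L$, and define
\[
T^\natural u:=\int_{G/L}g\,T\,e_K\,g^{-1}u\;dg\qquad(u\in U).
\]
The integrand is a function on $G/L$ because $L$ commutes with $T$ and with $e_K$. It is locally constant, and it has compact support because $U$ is cuspidal and $Z/L$ is compact. So the integral is a finite sum. Invariance of the measure shows that $T^\natural$ is a $G$-map. Property (1) holds because $G$-maps commute with $g$ and with $e_K$.

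By Schur's lemma, $(\Id_\rho)^\natural$ is a scalar $c$. The operators $ge_Kg^{-1}$ on $\rho$ are unchanged by an unramified twist. By Theorem \ref{thm:blocks}(1) they are therefore orthogonal projections for a common inner product. For $0\ne v\in\rho^K$ we get
\[
c\,\|v\|^2=\int_{G/L}\|ge_Kg^{-1}v\|^2\,dg>0.
\]
Rescale the measure so that $c=1$. Then $(\Id_{\rho^{\oplus n}})^\natural=\Id_{\rho^{\oplus n}}$, and (2) follows by applying (1) to $p=\Id_{\rho^{\oplus n}}\circ p$.
\end{proof}

\begin{rem}\label{rem:AS}
The splitting in the proof of \cite[Theorem 6.1]{AS20} is adapted to $\Lambda\cap HG_0$, whereas ours is adapted to $\Lambda\cap HK_0$. The two can differ. For $G=\mathrm{GL}_2(F)$ and $H=\mathrm{diag}(F^\times,1)$, the first group is all of $\Lambda$, while the second is trivial and $M$ is free over $\CC[\Lambda]$. In particular, for this pair $\Lambda\cap H$ has infinite index in $\Lambda\cap HG_0$, contrary to Lemma 6.3 in the arXiv version of \cite{AS20}. We do not use that lemma.
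\end{rem}

\section{Commutativity is equivalent to the cuspidal $\chi$-Gelfand property}\label{sec:main}

In this section $V$ is any cuspidal direct summand of the representation $M$, and $L=A\times B$ is as in Lemma \ref{lem:lattice}. We have $V=\bigoplus_\alpha V^\alpha$, where $A$ acts on $V^\alpha$ by the character $\alpha$. Since $A$ is central, each $V^\alpha$ is a direct summand of $M$ as a representation of $G$. In particular, $V^\alpha$ is a projective $\CC[B]$-module.

\begin{prop}[Lifting]\label{prop:lift}
Let $\rho\in\Irr(G)$ and let $q:V\to\rho\oplus\rho$ be a surjective $G$-map. For every $X\in\End_G(\rho\oplus\rho)$ there is $T_X\in\End_G(V)$ with $qT_X=Xq$.
\end{prop}

\begin{proof}
Note that $\rho$ is cuspidal, being a quotient of $V$. Let $\alpha$ be the character by which $A$ acts on $\rho$. Then $q$ vanishes on $V^\beta$ for $\beta\ne\alpha$, so it maps $V^\alpha$ onto $\rho\oplus\rho$. By projectivity there is a $B$-map $T:V^\alpha\to V^\alpha$ with $qT=Xq$ on $V^\alpha$. Extend $T$ by zero on the other eigenspaces. Then $T$ is an $L$-map and $qT=Xq$ on all of $V$. Lemma \ref{lem:average} gives
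\[
qT^\natural=(qT)^\natural=(Xq)^\natural=Xq,
\]
so we may take $T_X=T^\natural$.
\end{proof}

\begin{prop}[Separation]\label{prop:separate}
For every $0\ne v\in V$ there are $\rho\in\Irr(G)$ and a $G$-map $p:V\to\rho$ with $p(v)\ne0$.
\end{prop}

\begin{proof}
Choose $\alpha$ such that the component $v^\alpha$ of $v$ is non-zero. In a $\CC[B]$-basis of $M$, some coordinate of $v^\alpha$ is a non-zero Laurent polynomial, and so it is non-zero at some character of $B$. Let $\mathfrak m\subset\CC[B]$ be the maximal ideal of this character. Then $v^\alpha\notin\mathfrak mM$, so $v$ has a non-zero image $w$ in the quotient $W:=V^\alpha/\mathfrak mV^\alpha$ of $V$. This is a cuspidal representation on which $L$ acts by a character.

Let $U\subset W$ be the subrepresentation generated by $w$. Being cyclic, it has an irreducible quotient $r:U\to\rho$. Here $\rho$ is cuspidal and $r(w)\ne0$. Extend $r$ to any linear map $T:W\to\rho$. This is an $L$-map, because $L$ acts on both sides by the same character. By Lemma \ref{lem:average},
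\[
T^\natural|_U=(T|_U)^\natural=r^\natural=r.
\]
The composition of $V\to W$ with $T^\natural$ is the required map $p$.
\end{proof}

\begin{thm}\label{thm:general}
Let $V$ be a cuspidal direct summand of $M$. Then
\[
\End_G(V)\text{ is commutative}\iff\dim_\CC\Hom_G(V,\rho)\le1\text{ for all }\rho\in\Irr(G).
\]
\end{thm}

\begin{proof}
Suppose that $q_1,q_2\in\Hom_G(V,\rho)$ are linearly independent. Then $q=(q_1,q_2):V\to\rho\oplus\rho$ is surjective. Otherwise its image would be killed by a non-zero $G$-map $\rho\oplus\rho\to\rho$, and by Schur's lemma this would give a linear relation between $q_1$ and $q_2$. Choose $X,Y\in\End_G(\rho\oplus\rho)=\mathrm{Mat}_2(\CC)$ which do not commute. Their lifts from Proposition \ref{prop:lift} satisfy
\[
q\,(T_XT_Y-T_YT_X)=(XY-YX)\,q\ne0,
\]
so $\End_G(V)$ is not commutative.

Conversely, suppose that all the spaces $\Hom_G(V,\rho)$ have dimension at most one, and let $S,T\in\End_G(V)$. For every $\rho\in\Irr(G)$ and every $G$-map $p:V\to\rho$, both $pS$ and $pT$ are scalar multiples of $p$. Hence $p(ST-TS)=0$. Proposition \ref{prop:separate} now gives $ST=TS$.
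\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $V=M_\cusp$ for (1) and $V=M_{\tilde\rho}$ for (2). Both are cuspidal direct summands of $M$, by Theorem \ref{thm:blocks}(2). Every irreducible representation of $G$ has the form $\tilde\pi$ with $\pi\in\Irr(G)$. If $\pi$ is cuspidal in case (1), or lies in $\cB_\rho$ in case (2), then
\[
\dim_\CC\Hom_G(V,\tilde\pi)=\dim_\CC\Hom_G(M,\tilde\pi)=d_{H,\chi\delta}(\pi)
\]
by Lemma \ref{lem:standard}(3). For all other $\pi$ we have $\Hom_G(V,\tilde\pi)=0$. Both statements therefore follow from Theorem \ref{thm:general}.
\end{proof}

\begin{rem}\label{rem:dual}
The statement of \cite[Theorem 5.5]{Hen18} has $(\cH_\chi)_\rho$ where Theorem \ref{thm:A}(2) has $(\cH_\chi)_{\tilde\rho}$. The proof given there reads $d_{H,\chi\delta}(\rho')$ as $\dim_\CC\Hom_G(M,\rho')$, and with this reading the statement is Theorem \ref{thm:general} for $V=M_\rho$. When $d_{H,\chi\delta}$ is defined by $H$-equivariant functionals, the dual is needed. For example, let $G$ be the multiplicative group of a quaternion division algebra and let $H=Z$. Take $\rho\in\Irr(G)$ of dimension at least $2$ whose central character $\chi$ has ramified square. Then $Z$ acts on $M$ by $\chi^{-1}$, so $M_\rho=0$, while $d_{H,\chi}(\rho)=\dim\rho\ge2$. The distinction does not affect Theorem \ref{thm:A}(1).
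\end{rem}

\begin{thebibliography}{AAG12}

\bibitem[AAG12]{AAG12}
Aizenbud, A., N. Avni and D. Gourevitch, \emph{Spherical pairs over close local fields}, Comment. Math. Helv. \textbf{87} (2012), no.~4, 929--962.

\bibitem[AGS15]{AGS15}
Aizenbud, A., D. Gourevitch and E. Sayag, \emph{$\mathfrak{Z}$-finite distributions on $p$-adic groups}, Adv. Math. \textbf{285} (2015), 1376--1414.

\bibitem[AS20]{AS20}
Aizenbud, A. and E. Sayag, \emph{Homological multiplicities in representation theory of $p$-adic groups}, Math. Z. \textbf{294} (2020), no.~1--2, 451--469; arXiv:1709.09886.

\bibitem[BR]{BR}
Bernstein, J., \emph{Representations of $p$-adic groups}, lectures at Harvard University, Fall 1992, written by K.~E. Rumelhart.

\bibitem[BZ76]{BZ76}
Bernstein, I.~N. and A.~V. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a local non-Archimedean field}, Uspehi Mat. Nauk \textbf{31} (1976), no.~3, 5--70.

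\bibitem[Cas]{Cas}
Casselman, W., \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, unpublished notes, 1995.

\bibitem[Hen18]{Hen18}
Hendel, Y.~I., \emph{On twisted Gelfand pairs through commutativity of a Hecke algebra}, arXiv:1807.02843.

\bibitem[Hig54]{Hig54}
Higman, D.~G., \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem[Mey15]{Mey15}
Meyer, R., \emph{Cuspidal representations of reductive $p$-adic groups are relatively injective and projective}, Represent. Theory \textbf{19} (2015), 290--298.

\bibitem[Ren10]{Ren10}
Renard, D., \emph{Repr\'esentations des groupes r\'eductifs $p$-adiques}, Cours Sp\'ecialis\'es, vol.~17, Soci\'et\'e Math\'ematique de France, Paris, 2010. Revised English version: arXiv:2607.08308.

\bibitem[Zha21]{Zha21}
Zhang, R., \emph{Modular Gelfand pairs and multiplicity-free representations}, arXiv:2111.04058.

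\end{thebibliography}
\end{document}
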